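\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\lo}{\mathcal L_{\omega_1,\omega}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{Every left-orderable group is the automorphism group of a real closed field}
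\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a real closed field and let $G$ be a left-orderable group. There is a real closed field $L\supseteq M$ of cardinality $|M|+|G|$ whose full automorphism group is $G$. Thus the automorphism groups of real closed fields are exactly the left-orderable groups. The same classification holds for the models of every o-minimal theory of fields. Moreover, if the language is countable, the category of linearly ordered structures embeds fully and faithfully in the category of models. The main tool is an infinitarily definable function satisfying a Schanuel inequality. We also use this function to show that rigidity places no restriction on the residue field and value group of a real closed field, answering a question of Marker and Steinhorn.
\end{abstract}

\section{Introduction}

Suppose $L$ is a real closed field. Then $\Aut(L)$ acts faithfully on a linear order, so it is left-orderable: it has a linear ordering invariant under left multiplication \cite{conrad}. Is there any other constraint? Every group is the automorphism group of some field \cite{fk,dg}, but the usual constructions record information by giving roots to some elements and not to others. In a real closed field we have no such freedom. Archimedean real closed fields are rigid, that is, their automorphism group is trivial. In the non-Archimedean case even the trivial group is hard to obtain. It was realized in large cardinalities by Shelah \cite{shelah} and Mekler and Shelah \cite{mekler}, and only recently in cardinality $\aleph_0$ by Marker and Steinhorn \cite{ms} and Lange \cite{lange}, and in cardinality $\aleph_1$, in ZFC, by Ghioca, Marker and Steinhorn \cite{gms}. What about other groups? Is there, for example, a real closed field whose automorphism group is $\Z$?

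In Theorem \ref{groups} we show that left-orderability is the only constraint. If a left-orderable group $G$ acts, perhaps trivially, on a real closed field $M$, then in every cardinality $\kappa\ge|M|+|G|$ there is a real closed $L\supseteq M$ such that the action extends to an isomorphism $G\cong\Aut(L)$. This holds for o-minimal expansions of real closed fields in any countable language. With a weaker bound on the cardinality it holds in every language (Theorem \ref{uncountable}), so the classification also covers the theories of $\R_{\rm an}$ and $\R_{\rm an,exp}$. The closest earlier result we know is Schmerl's theorem \cite{schmerl} that the automorphism groups of models of Peano arithmetic are the left-orderable groups, which Enayat \cite{enayat} has carried over to models of ZFC. Those arguments rely on arithmetic, which is not interpretable in an o-minimal structure.

For countable languages we can control all embeddings. Our main result, Theorem \ref{main}, attaches to each linearly ordered structure $A$ a real closed field $L_A$ so that the ring homomorphisms $L_A\to L_B$ correspond exactly to the embeddings $A\to B$. This determines the endomorphism monoids of real closed fields and the topological automorphism groups of countable ones. It also shows that real closed fields are faithfully Borel complete, and that Vop\v enka's principle is equivalent to its restriction to real closed fields. Finally, Theorem \ref{valuation} shows that every Archimedean real closed field and every divisible ordered abelian group occur together as the residue field and value group of a rigid real closed field.

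The idea is to replace roots by the values of a transcendental function. We construct a function $F$ which is a limit of functions definable without parameters, and which therefore commutes with automorphisms. Let $E$ be the real closure of $K(t)$, where $K$ is any real closed field and $t$ is larger than every element of $K$. We prove that
$$\operatorname{td}\bigl(s_1,\dots,s_n,F(s_1),\dots,F(s_n)\,/\,E\bigr)\ge n$$
whenever $s_1,\dots,s_n$ are distinct elements of the completion of $E$ lying above $K$. So if we adjoin to $E$ the values of $F$ on a set $X\subseteq E$, no other value of $F$ comes with them, and $X$ can be recovered from the resulting field. A single function $F$, built in countably many steps, works for all $K$.

The inequality is the Schanuel condition of Zilber's theory of a generic function \cite{zilber}, which Wilkie \cite{wilkie} proved for complex Liouville functions. Our construction of $F$ combines the nested end-cells of \cite{ms} with the polynomial perturbations familiar from transversality arguments; compare Le Gal \cite{legal}.

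After some preliminaries in \S\ref{prelim}, we construct $F$ in \S\ref{generic}. Theorem \ref{main} is proved in \S\ref{MT} and applied in \S\ref{cons}. Uncountable languages are treated in \S\ref{unc}, and we return to rigid fields in \S\ref{rigid}.

Throughout, $T$ is a complete o-minimal theory extending the theory RCF of real closed ordered fields. Its language is countable unless we say otherwise. A \emph{model} is a model of $T$, and extensions and embeddings of models are elementary. We write $P$ for the prime model, $K\gen A$ for the definable closure of $K\cup A$, which is a model, and $\rk$ for rank in the pregeometry of definable closure. We write $s>K$ if $s$ exceeds every element of $K$. When $T={\rm RCF}$, $P$ is the field of real algebraic numbers, $K\gen A$ is the real closure of $K(A)$, rank is transcendence degree, and every ring homomorphism between models is an embedding. For a tuple $\bs=(s_1,\dots,s_n)$ and a unary function $f$, we put $f(\bs)=(f(s_1),\dots,f(s_n))$.

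\section{Preliminaries on o-minimal fields}\label{prelim}

Nothing in this section depends on the size of the language. We use the basic theory from \cite{vdd} freely. In particular, dimension does not increase under definable maps or topological closure, and a continuous definable map on a closed bounded set is uniformly continuous and has closed bounded image. Recall that $\rk(\ba/K)$ is the least dimension of a $K$-definable set containing $\ba$, and that the type of an element over a model is determined by its cut.

If $s>K$, then $s$ has every $K$-definable property that holds for all sufficiently large elements of $K$. Thus on the elements $s>P$ a $\emptyset$-definable function is continuous, and is either strictly increasing or bounded above by an element of $P$. Consequently,
\begin{equation}\label{mono}
\text{if $P<s\le s'$, each element of $P\gen s$ is below some element of $P\gen{s'}$.}
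\end{equation}

For a model $M$ and a linear order $I$, let $M_I=M\gen{x_i:i\in I}$, where
$$x_{i_n}>M\gen{x_{i_1},\dots,x_{i_{n-1}}}\quad\text{whenever } n\ge1 \text{ and } i_1<\dots<i_n.$$
These conditions determine the type of $(x_i)_{i\in I}$ over $M$. Hence, given an order embedding $\pi:I\to J$, every automorphism of $M$ extends uniquely to an embedding $M_I\to M_J$ with $x_i\mapsto x_{\pi(i)}$.

Following \cite{dl}, we call $M$ \emph{tame} in an extension $N$ if for every $a$ in the convex hull of $M$ there is $\st(a)\in M$ such that $|a-\st(a)|$ is less than every positive element of $M$. Then $\st$ is a ring homomorphism from the convex hull onto $M$, and $\st(f(a))=f(\st(a))$ if $f$ is $M$-definable and continuous at $\st(a)$. Tameness is transitive. If $t>M$, then $M$ is tame in $M\gen t$, because every definable function has a limit in $M\cup\{\pm\infty\}$ at $+\infty$. It follows that $M$ is tame in $M_I$.

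\begin{Definition}
An element $s$ of a model $N$ is \emph{dominant} if $s>P$ and $P\gen s$ is cofinal in $N$.
\end{Definition}

The next two lemmas are known. The first is a form of the uniform bound on the growth of definable families (see \cite{dm}), and for the second see \cite{tressl}. We include short proofs.

\begin{Lemma}\label{dominant}
Suppose $t>K$ and $K\gen t$ is dense in an extension $N$. Then $K$ is tame in $N$, and $s\in N$ is dominant if and only if $s>K$.
\end{Lemma}

\begin{proof}
Tameness follows by approximating elements of $N$ to within $1/t$.

Next we show that $P\gen t$ is cofinal in $K\gen t$. We may assume that $K$ has finite rank. By induction it suffices to show that if $K=K_0\gen b$ with $b\notin K_0$, then $K_0\gen t$ is cofinal in $K\gen t$. If not, pick $u\in K\gen t$ with $u>K_0\gen t$. By exchange $K\gen t=K_0\gen{t,u}$, and $K_0\gen t$ is tame in this model. As $|b|<t$, there is a $K_0$-definable function $h$ with $|b-h(t)|<1/t$. Since $t>K$ and $|h(t)|<|b|+1$, the function $h$ has a finite limit $c\in K_0$ at $+\infty$. Then $|h(t)-c|$, and hence $|b-c|$, is less than every positive element of $K$. So $b=c$, a contradiction.

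Now let $s\in N$ with $s>K$. Choose $s'\in K\gen t$ with $s-1<s'<s$. Then $s'>K$ and $K\gen{s'}=K\gen t$, so $s'$ is dominant by the previous paragraph. By (\ref{mono}), so is $s$. Conversely, if $P<s\le a\in K$, then $t>P\gen s$ by (\ref{mono}).
\end{proof}

We call a model of countable cofinality \emph{complete} if all its Cauchy sequences converge. Note that an embedding with cofinal image is uniformly continuous.

\begin{Lemma}\label{completion}
Let $E$ be a model of countable cofinality.

i) $E$ is dense in a complete extension $\wh E$.

ii) Suppose $E$ is dense in an extension $N$. Every embedding $\sigma$ of $E$ onto a cofinal submodel of a complete model $N'$ extends uniquely to an embedding $N\to N'$. In particular, automorphisms of $E$ extend uniquely to automorphisms of $\wh E$.
\end{Lemma}

\begin{proof}
i) Suppose $E$ is dense in $N$ and some Cauchy sequence in $N$ has no limit. The sequence determines a cut whose two sides have no endpoint at the cut and come arbitrarily close to each other. Let $c$ realize this cut. An $N$-definable function $g$ is continuous, so bounded and uniformly continuous, on some interval $[a,b]\ni c$ with $a,b\in N$. Thus $g(c)$ is bounded by an element of $N$ and lies within any given positive $\epsilon\in N$ of an element of $N$. It follows that $N$, and hence $E$, is dense in $N\gen c$. We iterate, taking unions at limit stages. The process stops because an ordered field in which $E$ is dense has at most $2^{|E|}$ elements.

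ii) Suppose $\sigma$ has been extended to $N_0$, where $E\preceq N_0\preceq N$, and let $c\in N\setminus N_0$. Write $c=\lim c_n$ with $c_n\in E$, and let $c'=\lim\sigma(c_n)$. If $a\in N_0$ and $a<c$, there is a positive $\epsilon\in E$ with $a+\epsilon<c_n$ for large $n$, so $\sigma(a)<c'$. Similarly $a>c$ implies $\sigma(a)>c'$. Hence $\sigma$ extends to $N_0\gen c$, and by Zorn's lemma to $N$. Uniqueness follows from continuity.
\end{proof}

\section{A generic function}\label{generic}

We begin with a dimension count, valid in any language.

\begin{Lemma}\label{perturb}
Work in a model $M$. Let $Z\subseteq M^{2n}$ be definable with $\dim Z<n$. Let $f,w:U\to M$ be definable, where $U\subseteq M$ and $w$ has no zeros. For $\bu\in M^n$ put
$$f_{\bu}(x)=f(x)+w(x)(u_1+u_2x+\dots+u_nx^{n-1}).$$
Call $\bu$ \emph{bad} if $(\bs,f_{\bu}(\bs))\in Z$ for some distinct $s_1,\dots,s_n\in U$. Then the set of bad $\bu$ has dimension less than $n$.
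\end{Lemma}

\begin{proof}
If $(\bs,\by)\in Z$ and the $s_i$ are distinct elements of $U$, then by interpolation exactly one $\bu$ satisfies $f_{\bu}(\bs)=\by$. So the bad set is a definable image of a subset of $Z$.
\end{proof}

We first prove the Schanuel inequality over the prime model.

\begin{Proposition}\label{basic}
There are $\emptyset$-definable functions $f_m$ and $\epsilon_m$, for $m<\omega$, with the following properties.

i) If $s>P$, then $\epsilon_m(s)>0$ and $|f_{m+1}(s)-f_m(s)|+\epsilon_{m+1}(s)\le\epsilon_m(s)$.

ii) If $s>P$, then $\epsilon_m(s)$ tends to $0$ in $P\gen s$.

iii) Suppose $s_1,\dots,s_n$ are distinct dominant elements of a model $N$, and $y_1,\dots,y_n\in N$ satisfy $|y_i-f_m(s_i)|\le\epsilon_m(s_i)$ for all $i$ and $m$. Then $\rk(\bs,\by/P)\ge n$.
\end{Proposition}

\begin{proof}
We work in $P$. List in order type $\omega$ all pairs $(Z,\theta)$, where $\theta$ is a positive definable unary function and, for some $n\ge1$, $Z\subseteq P^{2n}$ is a closed definable set of dimension less than $n$. Let $f_0=0$ and $\epsilon_0=1$.

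Suppose we have $f_m$ and $\epsilon_m$, and $(Z,\theta)$ is the $m$th pair. Choose $c>1$ so that on $U=(c,+\infty)$ both functions are continuous and $\epsilon_m$ is positive. Apply Lemma \ref{perturb} with $f=f_m$ and $w(x)=\epsilon_m(x)/x^n$. Take $\bu\in P^n$ that is not bad and let $f_{m+1}=f_{\bu}$. Then $|f_{m+1}(x)-f_m(x)|\le\epsilon_m(x)/2$ for all large $x$. For $r>c$ the set
$$C_r=\{(\bx,f_{m+1}(\bx)): r\le x_i\le\theta(r)\text{ for all }i,\ |x_i-x_j|\ge1/\theta(r)\text{ for }i\ne j\}$$
is closed, bounded and disjoint from $Z$. So there is a positive definable function $\delta$ on $U$ such that, in the maximum norm, every point of $C_r$ is at distance at least $\delta(r)$ from every point of $Z$. For $x\in U$ let
$$\epsilon_{m+1}(x)=\tfrac12\min\bigl(\epsilon_m(x),\ \delta(x),\ 1/\theta(x),\ 1/x\bigr).$$
The values of $f_{m+1}$ and $\epsilon_{m+1}$ outside $U$ play no role. As $\epsilon_{m+1}$ is positive and tends to $0$ at $+\infty$, it is eventually decreasing.

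Property i) is now clear. Property ii) holds because each positive element of $P\gen s$ equals $1/\theta(s)$ for some $\theta$ in our list.

Suppose iii) fails. Then $(\bs,\by)$ lies in a closed $\emptyset$-definable set $Z$ of dimension less than $n$. Let $r=\min_i s_i$. Since $r$ is dominant, there is $\theta$ such that $\theta(r)$ exceeds every $s_i$ and every $1/|s_i-s_j|$ with $i\ne j$. Say $(Z,\theta)$ is the $m$th pair. Interpreting the definitions in $N$, we have $(\bs,f_{m+1}(\bs))\in C_r$. But
$$|y_i-f_{m+1}(s_i)|\le\epsilon_{m+1}(s_i)\le\epsilon_{m+1}(r)<\delta(r)$$
for all $i$, contradicting the choice of $\delta$.
\end{proof}

Fix these functions. For any model $N$ let
$$D(N)=\{s\in N: s>P\text{ and there is }y\in N\text{ with }|y-f_m(s)|\le\epsilon_m(s)\text{ for all }m\}.$$
Every embedding $N\to N'$ maps $D(N)$ into $D(N')$.

If $s$ is dominant in $N$, then $N$ has countable cofinality, and by i) and ii) we can define
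$$F(s)=\lim_m f_m(s)\in\wh N.$$
This is the only $y\in\wh N$ with $|y-f_m(s)|\le\epsilon_m(s)$ for all $m$. So a dominant $s$ belongs to $D(N)$ if and only if $F(s)\in N$. Embeddings with cofinal image preserve dominance and commute with $F$.

We could not diagonalize against sets defined with arbitrary parameters, as there are too many. We remove the parameters using automorphisms.

\begin{Definition}
A model $E$ with a dominant element is \emph{flexible} if the following holds. For every finite $B\subseteq E$ and every finite set $S$ of dominant elements of $\wh E$, there are $E_0\preceq E$ of finite rank and $\tau\in\Aut(\wh E)$ such that $B\subseteq E_0$, $\tau(E_0)=E_0$, and every element of $S$ has infinite orbit under $\tau$.
\end{Definition}

\begin{Lemma}\label{flexible}
If $t>K$, then $E=K\gen t$ is flexible.
\end{Lemma}

\begin{proof}
By Lemma \ref{dominant}, $t$ is dominant. Let $B$ and $S$ be given. For each $s\in S$ choose a $\emptyset$-definable $g_s$ with $g_s(s)>t$. Then $g_s$ is strictly increasing above $P$. Choose $t'\in P\gen t$ larger than $t$ and all the $g_s(s)$. By exchange $P\gen{t'}=P\gen t$. So there is an automorphism $\tau$ of $E$ over $K$ with $\tau(t)=t'$, and we extend it to $\wh E$. For $s\in S$,
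$$g_s(\tau(s))=\tau(g_s(s))>t'>g_s(s).$$
Thus $\tau(s)>s$, and the orbit of $s$ is infinite. Finally, take $K_0\preceq K$ of finite rank with $B\subseteq K_0\gen t$, and let $E_0=K_0\gen t$.
\end{proof}

\begin{Theorem}\label{schanuel}
If $E$ is flexible and $s_1,\dots,s_n$ are distinct dominant elements of $\wh E$, then $\rk(\bs,F(\bs)/E)\ge n$.
\end{Theorem}

\begin{proof}
Let $d$ be this rank, and choose a finite $B\subseteq E$ over which $(\bs,F(\bs))$ has rank $d$. Take $E_0$ and $\tau$ for $B$ and $S=\{s_1,\dots,s_n\}$. For each $i$ and $j$, at most one integer $k$ satisfies $\tau^k(s_i)=s_j$. Replacing $\tau$ by a power, we may therefore assume that the sets $\tau^k(S)$ are pairwise disjoint.

Each tuple $(\tau^k\bs,F(\tau^k\bs))=\tau^k(\bs,F(\bs))$ has rank $d$ over $E_0$. Applying Proposition \ref{basic} to the $rn$ elements $\tau^k(s_i)$ with $0\le k<r$, we get
$$rn\le\rk(E_0/P)+rd.$$
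As $r$ is arbitrary, $d\ge n$.
\end{proof}

\begin{Corollary}\label{recover}
Let $E$ be flexible, let $X$ be a set of dominant elements of $E$, and let $L=E\gen{F(X)}\preceq\wh E$. Then $X$ is the set of dominant elements of $L$ that lie in $D(L)$.
\end{Corollary}

\begin{proof}
Clearly $X\subseteq D(L)$. Suppose $s\in D(L)\setminus X$ is dominant. There are distinct $s_1,\dots,s_n\in X$ with $s,F(s)\in E\gen{F(\bs)}$. The $n+1$ distinct elements $s,s_1,\dots,s_n$ and their images under $F$ then have rank at most $n$ over $E$. This contradicts Theorem \ref{schanuel}.
\end{proof}

\section{Main theorem}\label{MT}

We first show that arbitrary relations on a model can be recorded in an extension. Fix positive integers $n_0=1,n_1,n_2,\dots$ and primes $2=e_0<e_1<\cdots$ with $e_i\ge n_i$. An \emph{expanded model} is a structure $\cK=(K,R_0,R_1,\dots)$, where $K$ is a model, $R_0=K$ and $R_i\subseteq K^{n_i}$. In each application we choose the $n_i$ to suit the relations at hand, and relations we do not specify are empty. A \emph{morphism} $\cK\to\cK'$ is an embedding $K\to K'$ that maps each $R_i$ into $R_i'$.

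Given $\cK$, take $t>K$. For $\ba\in K^{n_i}$ let
$$c_i(\ba)=t^{e_i}+a_1+a_2t+\dots+a_{n_i}t^{n_i-1}.$$
Define
$$X(\cK)=\{t\}\cup\{c_i(\ba):i<\omega,\ \ba\in R_i\},\qquad L(\cK)=K\gen{t,F(X(\cK))}\preceq\wh{K\gen t}.$$
The elements of $X(\cK)$ are at least $t$, so they are dominant. Note that $|L(\cK)|=|K|$. We use $t'$ and $c_i'$ for the corresponding objects over $\cK'$. The definition of $X(\cK)$ and the next lemma do not need the language to be countable.

\begin{Lemma}\label{decode}
Let $\sigma$ be an embedding from an extension of $K\gen t$ to an extension of $K'\gen{t'}$ that maps $X(\cK)$ into $X(\cK')$. Then $\sigma(t)=t'$ and $\sigma$ restricts to a morphism $\cK\to\cK'$.
\end{Lemma}

\begin{proof}
The elements of $X(\cK')$ are monic polynomials over $K'$ in the transcendental element $t'$, and all except $t'$ have prime degree. Since $t$ and $t^2=c_0(0)$ are in $X(\cK)$, both $\sigma(t)$ and its square are in $X(\cK')$. This forces $\sigma(t)=t'$.

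For $a\in K$ we have $t'^2+\sigma(a)\in X(\cK')$ and $|\sigma(a)|<t'$. An element of $X(\cK')$ within distance $t'$ of $t'^2$ has degree $2$, so it has the form $t'^2+a'$ with $a'\in K'$. Thus $\sigma(K)\subseteq K'$. If $\ba\in R_i$, then $c_i'(\sigma\ba)=\sigma(c_i(\ba))\in X(\cK')$. Comparing degrees and coefficients gives $\sigma\ba\in R_i'$.
\end{proof}

\begin{Proposition}\label{coding}
Every morphism $\cK\to\cK'$ extends uniquely to an embedding $L(\cK)\to L(\cK')$ sending $t$ to $t'$. Every embedding $\sigma:L(\cK)\to L(\cK')$ with $\sigma(t)>K'$ arises in this way. In particular, restriction is a bijection from the isomorphisms $L(\cK)\to L(\cK')$ to the isomorphisms $\cK\to\cK'$.
\end{Proposition}

\begin{proof}
A morphism extends uniquely to an embedding $K\gen t\to K'\gen{t'}$ with $t\mapsto t'$. Its image is cofinal because $t'$ is dominant, so it extends to the completions. This extension commutes with $F$ and maps $X(\cK)$ into $X(\cK')$. Hence it maps $L(\cK)$ into $L(\cK')$. Uniqueness follows from Lemma \ref{completion}.

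Suppose $\sigma(t)>K'$. If $x\in X(\cK)$, then $\sigma(x)\in D(L(\cK'))$, and $\sigma(x)\ge\sigma(t)$ is dominant by Lemma \ref{dominant}. By Lemma \ref{flexible} and Corollary \ref{recover}, $\sigma(x)\in X(\cK')$. Now apply Lemma \ref{decode}. The last assertion follows because an isomorphism and its inverse preserve dominance.
\end{proof}

A \emph{linearly ordered $\cL$-structure} is a structure for a relational language $\cL$ containing a symbol $<$ that is interpreted as a linear order. Embeddings of such structures preserve the relations and their negations, and need not be elementary. Automorphism groups carry the topology of pointwise convergence on the underlying discrete set.

\begin{Theorem}\label{main}
Let $M$ be a model, let $\cL$ be a relational language containing $<$, and let $\kappa\ge|M|+|\cL|$. Suppose that $M=P$ or $\kappa>|M|$. There is a functor $A\mapsto L_A$ from linearly ordered $\cL$-structures to extensions of $M$ such that:

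i) $|L_A|=|A|+\kappa$;

ii) every embedding $L_A\to L_B$ is induced by a unique embedding $A\to B$;

iii) the resulting isomorphism $\Aut(A)\to\Aut(L_A)$ is a homeomorphism.
\end{Theorem}

In ii) we do not assume that the embedding fixes $M$ or has cofinal image.

We define the functor and then verify ii) through four lemmas. By a theorem of Vop\v enka, Pultr and Hedrl\'\i n \cite{vph}, there is a binary relation $S$ on $\kappa$ such that the identity is the only map $\kappa\to\kappa$ sending $S$ into $S$. Fix such an $S$ and a surjection $\mu:\kappa\to M$. For each $n\ge1$ list the quantifier-free $\cL$-formulas in $n$ variables as $(\phi_{n,\alpha}:\alpha<\kappa)$.

Given $A$, let $\kappa+A$ be the ordered sum and let $K_A=M_{\kappa+A}$. Let $\cK_A$ be the expansion of $K_A$ by
\begin{align*}
R_1&=\{x_\alpha:\alpha<\kappa\}, & R_2&=\{(x_\alpha,x_\beta):(\alpha,\beta)\in S\},\\
R_3&=\{(x_\alpha,\mu(\alpha)):\alpha<\kappa\}, & R_4&=\{x_a:a\in A\},
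\end{align*}
and, for $n\ge1$,
$$R_{4+n}=\{(x_\alpha,x_{a_1},\dots,x_{a_n}):A\models\phi_{n,\alpha}(a_1,\dots,a_n)\}.$$
Put $L_A=L(\cK_A)$. An embedding $\pi:A\to B$ induces a morphism $\cK_A\to\cK_B$ that fixes $M$ and each $x_\alpha$ and sends $x_a$ to $x_{\pi(a)}$. By Proposition \ref{coding}, this makes $A\mapsto L_A$ a functor.

\begin{Lemma}\label{morphisms}
Every morphism $\rho:\cK_A\to\cK_B$ is induced by a unique embedding $A\to B$.
\end{Lemma}

\begin{proof}
Since $\rho$ preserves $R_1$ and $R_2$, it fixes each $x_\alpha$. Since it preserves $R_3$, it fixes $M$. Since it preserves $R_4$ and the $R_{4+n}$, there is a map $\pi:A\to B$ preserving all quantifier-free formulas such that $\rho(x_a)=x_{\pi(a)}$. These values determine $\rho$.
\end{proof}

It remains to rule out embeddings that do not send $t$ to a dominant element.

\begin{Lemma}\label{standard}
Suppose $K$ is tame in $N$, and $s\in D(N)$ lies in the convex hull of $K$. Then $\st(s)\in D(K)$.
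\end{Lemma}

\begin{proof}
We have $\st(s)>P$, so all $f_m$ and $\epsilon_m$ are continuous at $\st(s)$. Suppose $|y-f_m(s)|\le\epsilon_m(s)$ for all $m$. Then $y$ lies in the convex hull of $K$, and applying $\st$ gives $|\st(y)-f_m(\st(s))|\le\epsilon_m(\st(s))$ for all $m$.
\end{proof}

\begin{Lemma}\label{chain}
For every linear order $I$, the set $D(M_I)$ lies in the convex hull of $M$.
\end{Lemma}

\begin{proof}
An element of $D(M_I)$ and its witness $y$ involve only finitely many generators. So we may assume that $I$ is finite and argue by induction on $|I|$. The empty case is trivial. Otherwise $M_I=M_J\gen x$, where $|J|=|I|-1$ and $x>M_J$. Let $s\in D(M_I)$. By Lemma \ref{flexible} and Corollary \ref{recover} with $X=\emptyset$, the element $s$ is not dominant. So it lies in the convex hull of $M_J$. By Lemma \ref{standard} its standard part lies in $D(M_J)$, and hence in the convex hull of $M$. The same is then true of $s$.
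\end{proof}

\begin{Lemma}\label{cofinal}
Every embedding $\sigma:L_A\to L_B$ satisfies $\sigma(t)>K_B$.
\end{Lemma}

\begin{proof}
Suppose not, and let $s=\sigma(t)\in D(L_B)$. Since $K_B$ is tame in $L_B$, Lemmas \ref{standard} and \ref{chain} show that $s$ lies in the convex hull of $M$. As $s>P$, we have $M\ne P$, and so $\kappa>|M|$.

Now $P\gen s$ is cofinal in $\sigma(L_A)$. By (\ref{mono}), all of $\sigma(L_A)$ lies in the convex hull of $M$. Since $M$ is tame in $L_B$, the standard part map gives a ring homomorphism from the field $\sigma(L_A)$ to $M$. It is injective, so $\kappa\le|L_A|\le|M|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part i) is clear. Part ii) follows from Lemma \ref{cofinal}, Proposition \ref{coding} and Lemma \ref{morphisms}.

For iii), the automorphism induced by $\pi$ fixes $x_a$ exactly when $\pi$ fixes $a$. So the map $\Aut(L_A)\to\Aut(A)$ is continuous. Conversely, any $b\in L_A$ is definable from $t$, finitely many elements of $K_A$, and finitely many values $F(c_i(\ba))$. The elements of $K_A$ involved, including the entries of the tuples $\ba$, lie in $M_{\kappa+A_0}$ for some finite $A_0\subseteq A$. If $\pi$ fixes $A_0$ pointwise, then the induced automorphism fixes $b$.
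\end{proof}

\section{Algebraic and model theoretic consequences}\label{cons}

Call a monoid \emph{left-orderable} if it has a linear order in which $a<b$ implies $ca<cb$. The monoid of self-embeddings of a model $L$ is left-orderable, by the classical argument for groups \cite{conrad}: well-order $L$, and put $\sigma<\tau$ if $\sigma(a)<\tau(a)$ at the first $a$ where they differ. In particular $\Aut(L)$ is left-orderable. For the converse we use a lemma that holds in any language.

\begin{Lemma}\label{action}
Let a left-ordered group $G$ act on a model $M$ by automorphisms, and let $\kappa\ge|M|+|G|+|T|$. Extend the action to $K=M_{\kappa+G}$ by $g(x_\alpha)=x_\alpha$ for $\alpha<\kappa$ and $g(x_h)=x_{gh}$ for $h\in G$. There are relations $R_1$ and $R_2$ on $K$ such that this action identifies $G$ with $\Aut(K,R_1,R_2)$.
\end{Lemma}

\begin{proof}
Choose a surjection $\mu:\kappa\to K$ and let
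$$R_1=\{x_\alpha:\alpha<\kappa\},\qquad R_2=\{(x_\alpha,x_g,g(\mu(\alpha))):\alpha<\kappa,\ g\in G\}.$$
The action is faithful and preserves both relations. Let $\rho\in\Aut(K,R_1,R_2)$. As $R_1$ is well-ordered, $\rho$ fixes it pointwise. If $e$ is the identity of $G$, then $\rho(x_e)=x_g$ for some $g\in G$. Applying $\rho$ to $(x_\alpha,x_e,\mu(\alpha))\in R_2$ gives $\rho(\mu(\alpha))=g(\mu(\alpha))$ for all $\alpha$. So $\rho=g$.
\end{proof}

\begin{Theorem}\label{groups}
Let a left-orderable group $G$ act on a model $M$ by automorphisms, and let $\kappa\ge|M|+|G|$. There are $2^\kappa$ pairwise non-isomorphic extensions $L$ of $M$ of cardinality $\kappa$ such that the action extends to an isomorphism $G\cong\Aut(L)$. In particular, a group is the automorphism group of a real closed field if and only if it is left-orderable.
\end{Theorem}

\begin{proof}
Take $K$, $R_1$ and $R_2$ from Lemma \ref{action}. For $Y\subseteq\kappa$, let $\cK_Y$ be the expansion of $K$ by $R_1$, $R_2$ and $R_3=\{x_\alpha:\alpha\in Y\}$. Then $\Aut(\cK_Y)=G$. An isomorphism $\cK_Y\to\cK_{Y'}$ fixes $R_1$ pointwise, so it exists only if $Y=Y'$. By Proposition \ref{coding}, the models $L(\cK_Y)$ are as required.
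\end{proof}

For example, suppose $T={\rm RCF}$ and $\kappa=2^{\aleph_0}$. Then $L(\sqrt{-1})\cong\C$, and the centralizer of conjugation over $L$ is $\Aut(L)\times\Z/2\Z$. So for every left-orderable $G$ with $|G|\le2^{\aleph_0}$, the group $G\times\Z/2\Z$ is the centralizer of an involution in $\Aut(\C)$.

\begin{Corollary}
The automorphism groups of countable models of $T$ are, as topological groups, exactly the closed subgroups of $\Aut(\Q,<)$.
\end{Corollary}

\begin{proof}
A countable model is order isomorphic to $\Q$, which gives one direction. Conversely, a closed subgroup of $\Aut(\Q,<)$ is the automorphism group of the expansion of $(\Q,<)$ by its orbits on finite tuples. Apply Theorem \ref{main} with $M=P$ and $\kappa=\aleph_0$.
\end{proof}

\begin{Corollary}
A monoid is the monoid of self-embeddings of a model of $T$ if and only if it is left-orderable. In particular, the endomorphism monoids of real closed fields are exactly the left-orderable monoids.
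\end{Corollary}

\begin{proof}
Let $H$ be a left-ordered monoid. Let $A$ be $(H,<)$ together with the relations $\{(a,ac):a\in H\}$ for $c\in H$. Left multiplications are strictly increasing, and they preserve these relations and their negations. Any self-embedding $\pi$ of $A$ satisfies $\pi(c)=\pi(1)c$. So the monoid of self-embeddings of $A$ is $H$, and Theorem \ref{main} applies.
\end{proof}

Mayer \cite{mayer} proved Vaught's conjecture for o-minimal first order theories. Rast and Sahota \cite{rs} showed that isomorphism of countable models of $T$ is Borel complete. We obtain a reduction that is \emph{faithful} (see \cite{fs}): it takes $\lo$-axiomatizable classes to $\lo$-axiomatizable classes.

\begin{Corollary}\label{vaught}
The class of countable models of $T$ is faithfully Borel complete. In particular, for every $\lo$-sentence $\phi$ in a countable language there is an $\lo$-sentence in the language of $T$ that implies $T$ and has the same number of countable models as $\phi$, up to isomorphism.
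\end{Corollary}

\begin{proof}
We may assume that $\phi$ is in a relational language. First we reduce to ordered structures. Given a countable structure $A_0$, choose a map $\Q\to A_0$ all of whose fibers are dense. Expand $(\Q,<)$ by the pullbacks of equality and of the relations of $A_0$. By a back-and-forth argument, this structure and $A_0$ determine each other up to isomorphism. The structures arising from models of $\phi$ are the countable models of an $\lo$-sentence. So we may assume that $\phi$ is a sentence about linearly ordered $\cL$-structures.

Apply Theorem \ref{main} with $M=P$ and $\kappa=\aleph_0$. Then $A\cong B$ if and only if $L_A\cong L_B$. The construction is Borel. Indeed, the list of generators $x_i$, $t$, $F(x)$ of $L_A$ is read off from the diagram of $A$, and the type of finitely many of them depends only on how the elements of $A$ involved are ordered. It remains to axiomatize the copies of the $L_A$ with $A\models\phi$.

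In $\lo$ we can express dominance, membership in $D(N)$, the relation $y=F(s)$, and membership in the definable closure of an $\lo$-definable set. So, writing $X$ for the set of dominant elements of $N$ in $D(N)$, we can say of a model $N$ that:

i) exactly one $t\in X$ has $t^2\in X$, and $K=\{a:|a|<t,\ t^2+a\in X\}$ is definably closed;

ii) $X=X(\cK)$, where $\cK$ expands $K$ by $R_i=\{\ba\in K^{n_i}:c_i(\ba)\in X\}$;

iii) $K\gen t$ is dense in $N$, and $N=K\gen{t,F(X)}$.

\noindent By Corollary \ref{recover}, each $L(\cK)$ satisfies these conditions, and the formulas in i) and ii) define $\cK$ in it. By Lemma \ref{completion}, any $N$ satisfying them is isomorphic to $L(\cK)$.

Finally, we can say that $\cK\cong\cK_A$ for some $A\models\phi$. We assert that $R_1$ has order type $\omega$ and lies below $R_4$, that $R_1\cup R_4$ generates $K$, and that each of its elements exceeds the definable closure of the smaller ones. The elements of $R_1$ and of $P$ are then individually definable. So we can assert that $R_2$ and $R_3$ are as prescribed, and that the $R_{4+n}$ record the quantifier-free formulas of a model of $\phi$ on the ordered set $R_4$.
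\end{proof}

Thus every counterexample to Vaught's conjecture for $\lo$ yields one whose models are real closed fields. In a recent preprint, Gonzalez, Harrison-Trainor and Montalb\'an \cite{ghm} prove faithful Borel completeness for Boolean algebras and conclude that the infinitary conjecture fails for them. By Corollary \ref{vaught}, that conclusion carries over to real closed fields.

\emph{Vop\v enka's principle} says that every proper class of structures for a fixed language has two distinct members with an elementary embedding from one to the other. For the next statement we work in G\"odel--Bernays set theory with global choice.

\begin{Corollary}
Vop\v enka's principle holds if and only if every proper class of real closed fields has two distinct members with a ring homomorphism from one to the other.
\end{Corollary}

\begin{proof}
One direction is immediate. Suppose some class is a counterexample to the principle. Pass to a relational language with a symbol for each formula, so that all embeddings become elementary, and add a linear order to each member. By Theorem \ref{main}, the corresponding fields $L_A$ form a proper class with no homomorphisms between distinct members.
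\end{proof}

\section{Uncountable languages}\label{unc}

In this section the language of $T$ is arbitrary. The proof of Proposition \ref{basic} no longer applies, but the classification of automorphism groups survives.

\begin{Theorem}\label{uncountable}
Let a left-orderable group $G$ act on a model $M$ by automorphisms. Suppose $\kappa\ge|M|+|G|+|T|$ and $\kappa^{\aleph_0}=2^\kappa$. There is an extension $L$ of $M$ with $|L|\le2^\kappa$ such that the action extends to an isomorphism $G\cong\Aut(L)$.
\end{Theorem}

Every strong limit cardinal of cofinality $\omega$ satisfies $\kappa^{\aleph_0}=2^\kappa$, so suitable cardinals always exist. We will replace $F$ by a Liouville function with parameters. We then eliminate the automorphisms that move the parameters one at a time, by the method of Dushnik and Miller \cite{dushnik}.

Let $\cK$ be the expanded model given by Lemma \ref{action}, so that $\Aut(\cK)=G$. Choose $t_0>K$ and $t_{m+1}>E_m$, where $E_m=K\gen{t_0,\dots,t_m}$. Put
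$$E=\bigcup_m E_m,\qquad C=P\gen{x_\alpha,t_m:\alpha<\kappa,\ m<\omega}.$$
As $C$ is cofinal in $E$, we may regard $\wh C$ as a submodel of $\wh E$. Let $G$ act on $E$ fixing each $t_m$. The action extends to $\wh E$ and fixes $\wh C$ pointwise. Let $X=X(\cK)$, formed with $t=t_0$. This set is $G$-invariant.

We will use the following estimate. Suppose $a_j\in\wh E$ lies in the convex hull of $E_{j-1}$ for each $j>m$. Then $|a_j/t_j|<2^{-j}\delta$ for every positive $\delta\in E_{j-1}$. Hence $\sum_{j>m}a_j/t_j$ converges, and its absolute value is less than every positive element of $E_m$.

It follows that the sums $\sum_j x_{\eta(j)}/t_j$, for $\eta:\omega\to\kappa$, are distinct. So $|\wh C|=|\wh E|=\kappa^{\aleph_0}=2^\kappa$. It also follows that
$$H(s)=\sum_{j\ge0}s^j/t_j$$
converges for every $s\in\wh E$. Every automorphism of $\wh E$ that fixes all the $t_j$ commutes with $H$.

\begin{Lemma}\label{liouville}
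If $s_1,\dots,s_n\in\wh E$ are distinct and nonzero, then $\rk(\bs,H(\bs)/E)\ge n$.
\end{Lemma}

\begin{proof}
Otherwise $(\bs,H(\bs))$ lies in a closed $E$-definable set $Z$ of dimension less than $n$. Choose $m$ so that $Z$ is defined over $E_m$ and
\begin{equation}\label{box}
1/t_m\le|s_i|\le t_m\text{ for all }i,\qquad |s_i-s_j|\ge1/t_m\text{ for }i\ne j.
\end{equation}
Let $H_k(x)=\sum_{j\le k}x^j/t_j$. Apply Lemma \ref{perturb} over $E_m$ with $f=H_m$, $w(x)=x^{m+1}$ and $U=\{x:x\ne0\}$. The tuple $\bu=(1/t_{m+1},\dots,1/t_{m+n})$ has rank $n$ over $E_m$, so it is not bad, and $f_{\bu}=H_{m+n}$.

The set of points $(\bx,H_{m+n}(\bx))$ with $\bx$ satisfying (\ref{box}) is therefore disjoint from $Z$. It is closed, bounded and defined over $E_{m+n}$, so its distance from $Z$ is a positive element of $E_{m+n}$. But each $|H(s_i)-H_{m+n}(s_i)|$ is smaller than every such element, a contradiction.
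\end{proof}

For $E\preceq N\preceq\wh E$ let
$$D^*(N)=\{s\in N:s>0\text{ and }H(s),H(-s)\in N\}.$$
Let $L_0=E\gen{H(x),H(-x):x\in X}$. This model is $G$-invariant. By Lemma \ref{liouville} and the proof of Corollary \ref{recover}, $D^*(L_0)=X$.

\begin{Lemma}\label{safe}
If $E\preceq N\preceq\wh E$, there is a model $N^*$ with $N\preceq N^*\preceq\wh E$ and $|N^*|=|N|$ such that $D^*(N\gen x)=D^*(N)$ for all $x\in\wh E\setminus N^*$.
\end{Lemma}

\begin{proof}
Let $S$ be the set of positive $s\in\wh E$ with $\rk(s,H(s),H(-s)/N)\le1$. Each $s\in S$ satisfies the same inequality over $E\gen B$ for some finite $B\subseteq N$. If $r$ distinct elements do so for the same $B$, then Lemma \ref{liouville}, applied to them and their negatives, gives $2r\le|B|+r$. Hence $|S|\le|N|$.

Let $N^*=N\gen{s,H(s),H(-s):s\in S}$. Suppose $x\notin N^*$ and $s\in D^*(N\gen x)$. Then $s\in S$. So $s$, $H(s)$ and $H(-s)$ lie in $N\gen x\cap N^*$, which is $N$ by exchange.
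\end{proof}

The next lemma is a version of the fact that bounded automorphisms of fields of characteristic $0$ are trivial; see \cite{bhm}.

\begin{Lemma}\label{unbounded}
Suppose $\sigma\in\Aut(\wh E)$ moves some element of $\wh C$. Let $B\preceq\wh E$ satisfy $\sigma(B)=B$ and $|B|<2^\kappa$. Then there is $x\in\wh C$ with $\rk(x,\sigma(x)/B)=2$.
\end{Lemma}

\begin{proof}
Suppose not. Then $\sigma(x)\in B\gen x$ for all $x\in\wh C\setminus B$. Let $x,y\in\wh C$ be independent over $B$. There are $B$-definable functions $f,g,h,k$ with
$$\sigma(x)=f(x),\quad\sigma(y)=g(y),\quad\sigma(x+y)=h(x+y),\quad\sigma(xy)=k(xy).$$
By independence, these functions are differentiable at the displayed arguments, and the identities $f(u)+g(v)=h(u+v)$ and $f(u)g(v)=k(uv)$ hold near $(x,y)$. Differentiating the first gives $f'(x)=g'(y)$. Differentiating the second gives $xf'(x)g(y)=yf(x)g'(y)$.

If $f'(x)=0$, then $f$ is constant on a $B$-definable interval around $x$, so $\sigma(x)\in B$. This is impossible, as $\sigma(B)=B$. Hence $x\sigma(y)=y\sigma(x)$. The same conclusion for the independent pair $x,xy$ reads $x\sigma(xy)=xy\sigma(x)$, so $\sigma(y)=y$.

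Since $|\wh C|=2^\kappa$, every $y\in\wh C\setminus B$ belongs to an independent pair and so is fixed. Every element of $\wh C\cap B$ is a difference of two such elements. Thus $\sigma$ fixes $\wh C$ pointwise, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncountable}]
An automorphism of $\wh E$ is determined by its restriction to $E$. So we can list those that move some element of $\wh C$ as $(\sigma_\alpha:\alpha<\lambda)$, where $\lambda\le2^\kappa$. Starting from $L_0$, we build a continuous chain of models $L_\alpha\preceq\wh E$, for $\alpha\le\lambda$, and elements $z_\alpha\in\wh C$ with $L_{\alpha+1}=L_\alpha\gen{z_\alpha}$. We require that
$$|L_\alpha|\le\kappa+|\alpha|,\qquad D^*(L_\alpha)=X,\qquad \sigma_\beta(z_\beta)\notin L_\alpha\text{ for }\beta<\alpha.$$

These conditions persist at limits. Given $L_\alpha$ with $\alpha<\lambda$, choose a model $B$ of cardinality $\kappa+|\alpha|<2^\kappa$ such that $\sigma_\alpha(B)=B$ and $B$ contains $L_\alpha^*$ and all $\sigma_\beta(z_\beta)$ with $\beta<\alpha$. By Lemma \ref{unbounded}, there is $z_\alpha\in\wh C$ such that $z_\alpha$ and $\sigma_\alpha(z_\alpha)$ are independent over $B$. Then $\sigma_\alpha(z_\alpha)\notin L_{\alpha+1}$. By exchange $L_{\alpha+1}\cap B=L_\alpha$, so the earlier $\sigma_\beta(z_\beta)$ are still omitted. By Lemma \ref{safe}, $D^*(L_{\alpha+1})=X$.

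Let $L=L_\lambda$. It is $G$-invariant because $G$ preserves $L_0$ and fixes every $z_\alpha$. Let $\sigma\in\Aut(L)$, and extend it to $\wh E$ by Lemma \ref{completion}. The extension is not any $\sigma_\alpha$, so it fixes $\wh C$ pointwise and commutes with $H$. Hence it permutes $D^*(L)=X$. By Lemma \ref{decode}, applied to $\sigma$ and $\sigma^{-1}$, it agrees on $K$ with some $g\in G$. It then agrees with $g$ on $E$, and by continuity on $L$.
\end{proof}

\section{Rigid real closed fields}\label{rigid}

We return to countable languages. Shelah \cite{shelah} obtained rigid non-Archimedean real closed fields from $\diamondsuit$, and the compactness theorem of Mekler and Shelah \cite{mekler} gives very large ones in ZFC. Answering a question of Enayat, Marker and Steinhorn \cite{ms} found an example of transcendence degree $2$. Lange \cite{lange} reached every degree from $2$ to $\aleph_0$, and noted that his example of degree $\aleph_0$ has no endomorphism but the identity. Ghioca, Marker and Steinhorn \cite{gms} used heights to reach $\aleph_1$. Our results let us start from an arbitrary model and eliminate all self-embeddings.

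\begin{Corollary}
Every model $M$ has a rigid extension of cardinality $|M|$. For every $\kappa>|M|$, it has an extension of cardinality $\kappa$ whose only self-embedding is the identity.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{groups} to the trivial group and Theorem \ref{main} to a one-point structure.
\end{proof}

The strict inequality is needed when $M$ is saturated. Such an $M$ is not rigid, and each of its extensions of cardinality $|M|$ embeds back into $M$.

From now on $T={\rm RCF}$. The natural valuation $v$ of a real closed field has as its ring the convex hull of $\Q$. Its residue field is an Archimedean real closed field and its value group is divisible. In the example of \cite{ms} these are $P$ and $\Q$, and \cite[\S3]{ms} asks whether rigidity imposes any restriction on them. It does not.

\begin{Theorem}\label{valuation}
Let $k$ be an Archimedean real closed field and let $\Gamma$ be a nonzero divisible ordered abelian group. There is a rigid real closed field of cardinality $|k|+|\Gamma|$ with residue field $k$ and value group $\Gamma$.
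\end{Theorem}

Let $K$ be real closed and let $\Delta$ be a divisible ordered abelian group. Order the group ring $K[z^\delta:\delta\in\Delta]$ by the sign of the coefficient of the highest power of $z$, and let $K\gen{z^\Delta}$ be the real closure of its fraction field. This field embeds in the corresponding field of Hahn series. So, if $\Delta\ne0$, each nonzero element has the form
\begin{equation}\label{leading}
s=cz^\delta(1+\eta),\quad\text{where } c\in K^\times,\ \delta\in\Delta,\text{ and }|\eta|<z^{-\gamma}\text{ for some }\gamma>0.
\end{equation}
The \emph{leading coefficient} $c$ and the \emph{degree} $\delta$ are unique. By approximation, (\ref{leading}) also holds in every extension $L$ in which $K\gen{z^\Delta}$ is dense. Hence $K$ is tame in $L$, the residue field of $L$ is that of $K$, and the value group of $L$ is the lexicographic sum $\Delta\oplus v(K^\times)$, with $v(z^\delta)=-\delta$.

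Each $\Q$-linear map $\ell:\Delta\to\Q$ gives an automorphism $\tau_\ell$ of $K\gen{z^\Delta}$ over $K$ with $\tau_\ell(z^\delta)=2^{\ell(\delta)}z^\delta$. In particular, $K\gen{z^\Delta}$ is not rigid if $\Delta\ne0$.

\begin{Lemma}\label{step}
If $\Delta$ is nonzero and Archimedean, then $E=K\gen{z^\Delta}$ is dense in a rigid real closed field of cardinality $|E|$.
\end{Lemma}

\begin{proof}
We may assume $\Q\subseteq\Delta\subseteq\R$. The dominant elements of $\wh E$ are the positive elements of positive degree. Indeed, the powers of such an element are cofinal, while a positive element bounded by an element of $K$ is not dominant, by (\ref{mono}).

We claim that $E$ is flexible. Given $B$ and $S$, choose $\ell$ that does not vanish at the degree of any element of $S$. The extension of $\tau_\ell$ to $\wh E$ preserves degrees and multiplies the leading coefficient of an element of degree $\delta$ by $2^{\ell(\delta)}$. So every element of $S$ has infinite orbit. The set $B$ lies in a real closed subfield $E_0$ generated by finitely many elements of $K$ and finitely many $z^\delta$, and $\tau_\ell(E_0)=E_0$. This proves the claim.

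Let $\lhd$ be a well-ordering of $K$, and put
$$X=\{z^\delta:\delta\in\Delta,\ 1\le\delta<2\}\cup\{z^2+a:a\in K\}\cup\{z^3+az+b:a\lhd b\}.$$
Let $L=E\gen{F(X)}$ and let $\sigma\in\Aut(L)$. By Corollary \ref{recover}, $\sigma$ permutes $X$, so it fixes the least element $z$. Since the degree of $s$ is $\sup\{q\in\Q:z^q<|s|\}$, the map $\sigma$ preserves degrees. Thus it fixes $z^\delta$ for $1\le\delta<2$, and hence for all $\delta\in\Delta$. Considering the elements of $X$ of degree $2$, we see that $\sigma(K)=K$. Considering those of degree $3$, we see that $\sigma$ restricts to an automorphism of $(K,\lhd)$, so it fixes $K$ pointwise. Thus $\sigma$ is the identity on the dense subfield $E$, and therefore on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{valuation}]
Call a convex subgroup of $\Gamma$ \emph{principal} if it is the smallest convex subgroup containing some nonzero element. Choose a strictly increasing sequence $(\Gamma_\alpha:\alpha<\lambda)$ of principal convex subgroups with union $\Gamma$. Let $\Gamma_{<\alpha}=\{0\}\cup\bigcup_{\beta<\alpha}\Gamma_\beta$. This is contained in the largest proper convex subgroup $\Gamma_\alpha^-$ of $\Gamma_\alpha$. All these groups are divisible, so we can choose complements with
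$$\Gamma_\alpha^-=\Lambda_\alpha\oplus\Gamma_{<\alpha},\qquad\Gamma_\alpha=\Delta_\alpha\oplus\Gamma_\alpha^-.$$
The sums are lexicographically ordered, and $\Delta_\alpha$ is nonzero and Archimedean.

We define an increasing chain of real closed fields $K_\alpha$. Let $K_{<\alpha}=k\cup\bigcup_{\beta<\alpha}K_\beta$ and $K_\alpha^-=K_{<\alpha}\gen{z^{\Lambda_\alpha}}$. Let $K_\alpha$ be the rigid field given by Lemma \ref{step} for $K_\alpha^-\gen{z^{\Delta_\alpha}}$. By induction, $K_\alpha$ has residue field $k$ and value group $\Gamma_\alpha$, compatibly with the inclusions. So $K=\bigcup_\alpha K_\alpha$ has residue field $k$, value group $\Gamma$ and cardinality $|k|+|\Gamma|$. By transitivity and induction, each $K_\alpha$ and each $K_\alpha^-$ is tame in $K$.

For a principal convex subgroup $\Theta$, let $K^\Theta$ be the residue field of the valuation ring
$$\cO_\Theta=\{x\in K:v(x)\ge\gamma\text{ for some }\gamma\in\Theta\}.$$
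If a real closed subfield $K'$ is tame in $K$ and has value group $\Theta$, then $\cO_\Theta$ is its convex hull and $K^\Theta\cong K'$.

We claim that $K^\Theta$ is rigid if and only if $\Theta$ is one of the $\Gamma_\alpha$. Let $\alpha$ be least such that $\Theta\subseteq\Gamma_\alpha$.

\smallskip\noindent{\bf case 1} $\Theta=\Gamma_\alpha$.

Then $K^\Theta\cong K_\alpha$ is rigid.

\smallskip\noindent{\bf case 2} $\Theta\ne\Gamma_\alpha$.

Since $\Theta$ is principal, $\Gamma_{<\alpha}\subsetneq\Theta\subseteq\Gamma_\alpha^-$. So $\Theta=\Lambda\oplus\Gamma_{<\alpha}$ for a nonzero convex subgroup $\Lambda$ of $\Lambda_\alpha$. Let $K'=K_{<\alpha}\gen{z^\Lambda}$. If $\Lambda'$ is a complement of $\Lambda$ in $\Lambda_\alpha$, then $K_\alpha^-=K'\gen{z^{\Lambda'}}$. So $K'$ is tame in $K$, and $K^\Theta\cong K'$ is not rigid. This proves the claim.

\smallskip
Now let $\sigma\in\Aut(K)$. It induces an order automorphism of $\Gamma$ and isomorphisms $K^\Theta\to K^{\sigma(\Theta)}$. By the claim it permutes the well-ordered chain of the $\Gamma_\alpha$, so it preserves each $\Gamma_\alpha$. It therefore induces the identity on each $K^{\Gamma_\alpha}$. Suppose $\sigma(x)\ne x$. Choose $\alpha$ such that $v(x)$ and $v(\sigma(x)-x)$ lie in $\Gamma_\alpha$. Then $x\in\cO_{\Gamma_\alpha}$ and $\sigma(x)-x$ is a unit of this ring. So $\sigma$ moves the residue of $x$, a contradiction.
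\end{proof}

Two questions remain. We do not know whether the control of all embeddings in Theorem \ref{main}, or the cardinality bound in Theorem \ref{groups}, extends to uncountable languages. Also, the fields in Theorem \ref{groups} have infinite transcendence degree. Which groups are the automorphism groups of real closed fields of finite transcendence degree?

\end{document}
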